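\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Quantum signatures with unlimited transferability against a dishonest majority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A signed message should convince its first recipient and everyone to whom it is later shown. Information-theoretically secure signature schemes with no trusted authority have so far allowed only a limited number of transfers, or have needed an honest majority or communication during verification. Here we remove all three restrictions. We give a scheme for $N$ recipients in which every recipient applies one fixed, local test, and a message can be forwarded any number of times. It is secure against forging and repudiation however many participants are dishonest. The only quantum resource is pairwise secret key, which can be generated with coherent states and heterodyne detection, and security holds against coherent attacks. For failure probability $\varepsilon$, a signature has about $N\log_2(1/\varepsilon)$ bits. We prove that this is asymptotically optimal, even among schemes that use quantum memory. Dishonest participants can force the distribution of keys to abort, which is unavoidable in this setting.
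\end{abstract}

\maketitle

Contracts, payments and software updates all depend on digital signatures~\cite{DH}, which let a recipient confirm who wrote a message and pass that evidence on to others. The schemes in everyday use rest on computational assumptions, several of which fail against a quantum computer~\cite{Shor}. Quantum digital signatures (QDS)~\cite{GC} are designed to remain secure whatever computing power an attacker has.

Croal {\it et al.}~\cite{Croal} showed that QDS can be realized with coherent states and heterodyne detection. Their scheme signs one bit for two recipients using about $10^5$ states, assuming authenticated quantum channels and collective attacks. Later continuous-variable schemes allow insecure channels~\cite{Thornton}, and long messages and coherent attacks~\cite{Zhang}. The leading schemes now apply classical processing to keys from quantum key distribution (QKD)~\cite{AAWA,Kiktenko,Yin,Grasselli}. In those based on one-time universal hashing~\cite{Yin,Zhang}, the two recipients must communicate before either can verify a signature.

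A signature scheme has a sender, Alice, and $N\ge2$ recipients, any of whom may cheat. Security against forging means that an honest recipient accepts only messages that Alice signed. Security against repudiation, or transferability, means that a message accepted by one honest recipient is also accepted by the others. In Ref.~\cite{Croal}, the recipients secretly swap half of their data, and a forwarded message is held to a looser threshold than a direct one. The use of different thresholds has been described as unavoidable~\cite{AWKA}.

This method becomes costly in a network~\cite{Arrazola,AAWA,Pelet,Kiktenko}, because each further transfer needs another threshold. With $l$ transfers, the scheme of Ref.~\cite{Kiktenko} tolerates fewer than $N/(l+2)$ dishonest participants, and its signature length grows as $N^2l^2\log(N/\varepsilon)$ for failure probability $\varepsilon$. Pseudosignatures~\cite{CR,PW} tolerate a dishonest majority, but use a broadcast channel and also limit the number of transfers. Unlimited transferability is known when a trusted authority hands out the keys~\cite{HSZI}, or when an honest majority emulates such an authority~\cite{BHR}. To our knowledge it has not been achieved otherwise.

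In this paper, we obtain unlimited transferability against any number of dishonest participants from pairwise keys alone. The swapping of data is replaced by a single private summation of rank-one matrices. This gives the keys of the honest recipients an exact linear symmetry, whichever recipients are honest. We prove security against general attacks and show that the signature length is optimal. The work is theoretical, and as in Refs.~\cite{AAWA,Kiktenko,Yin} every step after key generation is classical.

Several ingredients come from earlier work. The summation is Chaum's~\cite{Chaum}, and Refs.~\cite{CR,PW} used it to send keys anonymously to a signer. Verification at a secret point follows Hanaoka {\it et al.}~\cite{HSZI}. Signing by solving linear equations appears in a computational scheme of Roeder {\it et al.}~\cite{RPS}, and random combinations of privately held equations appear in the passively secure protocols of Halevi {\it et al.}~\cite{HIKR}. We reuse a hash key as Wegman and Carter do~\cite{WC}, and our masking of polynomials resembles that of Ref.~\cite{QS}. What is new is the resulting signature scheme and the proof that it needs neither an authority nor an honest majority.

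The protocol works in the field $\F$ with $q=2^b$ elements, in which addition is the bitwise XOR. It allows $J$ messages of $n$ bits to be signed. A message $m$ is written, $b$ bits at a time, into the coefficients of a homogeneous polynomial $f_m$ of degree $d$ in $s$ variables. If $d\ge2$, the coefficient of the $d$th power of the first variable is fixed to be 1. For $u\in\F^N$, let $\mu(u)$ be the vector of all $p=\binom{N+d-2}{d-1}$ monomials of degree $d-1$ in the entries of $u$. The main case is $d=1$, where $p=1$, $\mu(u)=1$ and $f_m(x)=m\cdot x$. Higher degrees save key when a few long messages are signed.

\noindent{\it Distribution stage: 1-4}

\noindent 1. Recipient $i$ chooses uniformly random vectors $r_i,u_i\in\F^N$ and
\[
y_i=(x_i,z_{i1},\dots,z_{iJ},e_i)\in\F^a,
\]
where $x_i\in\F^s$, $z_{ij}\in\F^p$, $e_i\in\F$ and $a=s+Jp+1$. His verification key is the row vector $k_i=(u_i^T,y_i^T)$.

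\noindent 2. Summation: Recipient $i$ forms the matrix $C_i=r_ik_i$, which has $W=N(N+a)$ entries. Each pair of participants uses its QKD key as a pad $P_{ii'}=P_{i'i}$ of the same size, with Alice labelled 0. Recipient $i$ sends $C_i+\sum_{i'\ne i}P_{ii'}$ to Alice. She adds these messages and her own pads, and writes the result as $(M|Y)$, where $M$ is an $N\times N$ matrix. If everyone is honest, $(M|Y)=\sum_iC_i$.

\noindent 3. If $M$ is singular, Alice aborts. Otherwise her private key is the linear map $y(U)=(M^{-1}Y)^TU$ of a variable $U\in\F^N$. We write its components as $x(U)$, $z_j(U)$ and $e(U)$. If everyone is honest, $y(u_i)=y_i$ for all $i$.

\noindent 4. Alice chooses $c\in\F^a$ with last entry 1 and all other entries uniformly random. She sends $c$ and the linear form $\tau(U)=c\cdot y(U)$ to every recipient. Recipient $i$ tells her whether $\tau(u_i)=c\cdot y_i$. Unless all answers are positive, she aborts and signs nothing with this key. The recipients keep their keys in either case.

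\noindent{\it Messaging stage: 5-7}

\noindent 5. To sign her $j$th message $m$, Alice computes the homogeneous polynomial of degree $d$
\begin{equation}
\sigma(U)=f_m(x(U))+z_j(U)\cdot\mu(U).\label{sign}
\end{equation}
She sends $(j,m,\sigma)$, with $\sigma$ given by its coefficients.

\noindent 6. Recipient $i$ accepts a triple $(j,m,\sigma)$ of this form if and only if
\begin{equation}
\sigma(u_i)=f_m(x_i)+z_{ij}\cdot\mu(u_i).\label{verify}
\end{equation}

\noindent 7. To forward the message, a recipient passes on the same triple. The next recipient applies step 6, however often the triple has been forwarded before.

Two facts make the scheme secure. First, a coalition that includes Alice learns at most the linear span of the honest recipients' keys, and nothing about where in that span each key lies. Equation~\eqref{verify} is a polynomial condition on the key. It therefore holds either on the whole span, so that all honest recipients accept, or on a tiny part of it, so that all are very likely to reject. Second, if Alice is honest, the entries $z_{ij}$ act as one-time pads that hide $x_i$ from all other recipients.

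To state the result, suppose that each honest recipient tests at most $Q\ge1$ different triples, and that each QKD key is $\varepsilon_{\rm key}$-secure. The scheme can fail in four ways.
(i) Two honest recipients reach different verdicts on some triple.
(ii) Alice is honest, and an honest recipient accepts a message that she has not signed.
(iii) Everyone is honest, and Alice aborts.
(iv) Alice is honest and does not abort, but an honest recipient rejects one of her signatures.
We prove in the supplemental material that, for any coalition and any attack, each of these has probability
\begin{equation}
P(\mbox{failure})\le\frac{N(Qd+1)}{2^{b}}+\frac{N(N+1)}{2}\,\varepsilon_{\rm key}.\label{main}
\end{equation}
The number of transfers does not appear. The keys may come from any composably secure QKD protocol, for example one that uses only the states $|\pm\alpha\rangle$ and heterodyne detection~\cite{Yamano}. Equation~\eqref{main} then covers coherent attacks on untrusted channels.

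Our figures of merit are the signature length $\ell$ and the number of key bits $K$ used on each link,
\begin{equation}
\ell=b\binom{N+d-1}{d},\qquad K=bN(N+s+Jp+1).\label{cost}
\end{equation}
We do not count the index $j$, or the key that authenticates the few messages of the distribution stage. If at least $h$ recipients are honest, a second version of step 2 achieves the same bound \eqref{main} with $K\le2b\lceil W/h\rceil$. For $d=1$ and many messages, each signature then costs about $2bN/h$ bits per link. This is $O(\log(NQ/\varepsilon))$ whenever a fixed fraction of the recipients, however small, is honest.

For $d=1$ the signature has $Nb$ bits, whatever the length of the message. No scheme can do substantially better. Consider any scheme with classical signatures and local verification, possibly using stored quantum states. Suppose that it accepts a genuine signature with probability at least $1-\delta$, and that $t$ colluding recipients can forge with probability at most $\varepsilon$. We show that
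\begin{equation}
\ell\ge(t+1)\left[(1-\delta)\log_2(1/\varepsilon)-1\right].\label{lower}
\end{equation}
With ideal keys, our scheme has $t=N-1$, $\delta\le\varepsilon$ and $\ell=N\lceil\log_2[N(Q+1)/\varepsilon]\rceil$. For fixed $N$ and $Q$, the ratio of this length to the bound \eqref{lower} tends to 1 as $\varepsilon\to0$.

\begin{table}[tb]
\caption{Costs in bits, calculated from Eqs.~\eqref{main} and \eqref{cost} for ideal keys. Up to $t$ recipients may be dishonest, in addition to Alice. The last row uses the second version of step 2 with $h=10$. The number of transfers is unlimited in every row.}\label{table}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$N$&$t$&$n$&$J$&$Q$&$\varepsilon$&$\ell$&$K/J$\\ \hline
2&1&16&1&1&$10^{-4}$&32&160\\
10&9&$10^6$&1&$10^2$&$10^{-10}$&9900&52650\\
100&90&$10^6$&$10^5$&$10^6$&$10^{-10}$&6000&1402\\
\end{tabular}
\end{ruledtabular}
\end{table}

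Table~\ref{table} allows a comparison with earlier schemes. At the same failure probability as the first row, the worked example of Ref.~\cite{Croal} signs one bit with a signature of $1.9\times10^5$ bits. Its swapping step alone uses $3.8\times10^5$ secret bits, whereas the present scheme uses 480 on all three links together. For the network and message of the second row, the scheme of Ref.~\cite{Kiktenko} reaches at most seven transfers, and then tolerates one dishonest participant. Its bounds require a signature of about $6\times10^5$ bits or more, and over $10^6$ key bits on each of Alice's links. The present scheme improves these figures by factors of at least 60 and 20, while tolerating nine dishonest recipients.

The scheme does not improve on earlier work in every respect. One-time universal hashing~\cite{Yin} uses less key when there are two recipients who can communicate during verification. Threshold schemes~\cite{AAWA,Kiktenko} can use less key for a single message with few transfers, and their key grows more slowly with the length of that message. Like ordinary signatures, ours do not force all recipients to receive the same document, which is the additional aim of Ref.~\cite{Grasselli}.

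Finally, a dishonest recipient can make the distribution stage abort, although Alice learns this before she signs anything. Reference~\cite{Croal} likewise promises success only when all parties are honest, while Ref.~\cite{Kiktenko} withstands disruption by a small minority. For large coalitions aborts cannot be avoided. Otherwise the Dolev--Strong protocol~\cite{DS} would build broadcast from pairwise keys, which is impossible once a third of the participants are dishonest~\cite{PSL}.

In conclusion, pairwise quantum keys are enough for signatures that can be checked locally and forwarded indefinitely, with no assumption on how many participants are honest. The signatures have asymptotically optimal length. It remains open whether the key per link is also optimal.

\clearpage
\begin{center}
{\bf Supplemental Material}
\end{center}

Section I explains the idea of the scheme in its simplest case. Section II proves Eq.~\eqref{main}. Section III describes the two versions of the summation and proves the properties used in Section II. Section IV proves Eq.~\eqref{lower} and derives the numbers quoted in the main text.

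\section{Principle of the scheme}

Take $d=1$. The signature of a message is then a linear function on $\F^N$. Each recipient knows the correct value of this function at one secret point $u_i$. Even $N-1$ recipients together know it only on a hyperplane, so they cannot predict the value that the last recipient expects.

Now suppose that Alice wants two honest recipients, Bob and Charlie, to disagree. She needs a function that is correct at Bob's point and wrong at Charlie's. Their two points span a plane, and such a function is correct on exactly one line through the origin of that plane. Alice therefore has to guess which of the $q+1$ lines contains Bob's point. It does not help her to know the plane.

The difficulty is to give Alice the correct function without revealing the points, when nobody knows who is honest. Sending the keys anonymously is not enough. Alice would see the two points, pick one, and succeed with probability $1/2$. In step 2 she and her allies instead see only
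\[
r_Bk_B+r_Ck_C .
\]
This matrix determines the span of the two keys, which is all that is needed for signing. But it can be written in the same form using any basis of that span, and all bases are equally likely. The same holds for any set of honest recipients, so one summation protects every such set at once.

\section{Security analysis}

{\it Model}: A fixed set of participants is dishonest and is controlled by one adversary with unlimited quantum computing power and memory. Let $H$ be the set of honest recipients. In the distribution stage, classical channels are authenticated but public, and a missing or malformed message is replaced by zero. No broadcast channel is used. In the messaging stage, the adversary chooses adaptively which triples each recipient tests, and learns every verdict. This includes any pattern of forwarding. A repeated triple receives the same verdict as before and is counted once. If Alice is honest, the adversary also chooses the messages that she signs, with each index $j$ used at most once.

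We first assume that the keys on links between honest participants are ideal. Keys on all other links are given to the adversary. Section III removes the assumption of ideal keys and proves the following properties of step 2.

\noindent(S1) Even if Alice is dishonest, everything that the adversary sees in step 2 can be simulated from $\sum_{i\in H}C_i$ and randomness independent of the honest recipients' inputs.

\noindent(S2) If Alice is honest, she obtains $\sum_{i\in H}C_i+E$, where $E$ and the adversary's view are jointly independent of the honest recipients' inputs. If everyone is honest, she obtains $\sum_iC_i$.

We also use the Schwartz--Zippel lemma~\cite{Schwartz}. It states that a nonzero polynomial of total degree at most $d$ in $v$ variables has at most $dq^{v-1}$ zeros in $\F^v$. We may assume $d\le q$ and $N\le q$, since Eq.~\eqref{main} is trivial otherwise.

Both proofs below compare the real protocol with an idealized one in which some verdicts are replaced. The two behave identically up to the first test at which the real and idealized verdicts differ. The probability that such a test occurs is therefore the same in both, and we bound it in the idealized one. This step involves only the classical messages exchanged with the honest participants, so it applies to quantum adversaries.

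{\it Security against repudiation}: We may take Alice to be dishonest, since the adversary can follow the protocol on her behalf. Put $\eta=|H|$. Let $\mathsf R$ be the $N\times\eta$ matrix with columns $r_i$, and $\mathsf K$ the $\eta\times(N+a)$ matrix with rows $k_i$, for $i\in H$. Then $\sum_{i\in H}C_i=\mathsf R\mathsf K$.

Choose uniformly random matrices $\mathsf R_0$ and $\mathsf K_0$ of these sizes, and an independent, uniformly random invertible $\eta\times\eta$ matrix $G$. Set
\begin{equation}
\mathsf R=\mathsf R_0G^{-1},\qquad \mathsf K=G\mathsf K_0 .
\end{equation}
For each fixed $G$, this is a bijection on pairs of matrices. Hence $(\mathsf R,\mathsf K)$ has exactly the distribution prescribed in step 1. Moreover, $\mathsf R\mathsf K=\mathsf R_0\mathsf K_0$. We give $\mathsf R_0$ and $\mathsf K_0$ to the adversary. By (S1), its view at the end of step 2 is still independent of $G$. The key of recipient $i$ is $k_i=g_i\mathsf K_0$, where the row $g_i$ of $G$ is uniform on the nonzero vectors of $\F^\eta$.

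After step 2, an honest recipient uses his key only to test equations $V(k_i)=0$. Write $k=(u^T,y^T)$, with components $x$ and $z_j$ of $y$ as in step 1. In step 4 the polynomial is $V(k)=\tau(u)-c\cdot y$, which is homogeneous of degree 1 for any $c$ and $\tau$ that Alice may send. In step 6 it is
\begin{equation}
V(k)=\sigma(u)-f_m(x)-z_j\cdot\mu(u),
\end{equation}
which is homogeneous of degree $d$ and depends only on the triple $(j,m,\sigma)$. Call a test {\it valid} if $g\mapsto V(g\mathsf K_0)$ is the zero polynomial in $g\in\F^\eta$. A valid test is passed by every honest recipient.

In the idealized protocol, each honest recipient reports a pass if and only if the test is valid. All honest recipients then agree on every triple. Also, nothing that the adversary sees depends on $G$, so every test it chooses is independent of $G$. For an invalid test of degree $d'\le d$, the polynomial $V(g\mathsf K_0)$ has at most $d'q^{\eta-1}$ zeros, one of which is $g=0$. The real verdict of recipient $i$ therefore differs from the idealized one with probability at most
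\begin{equation}
\frac{d'q^{\eta-1}-1}{q^\eta-1}\le\frac{d'}{q}.
\end{equation}
Each honest recipient performs one test of degree 1 and at most $Q$ of degree $d$. The union bound gives
\begin{equation}
p_{rep}\le\frac{N(Qd+1)}{q}.\label{prep}
\end{equation}

Except with this probability, the verdict on a triple is the same for every honest recipient at every time. A message that has been accepted can thus be forwarded along a path of any length, and any honest recipient can settle a dispute about it.

{\it Security against forging}: Now Alice is honest. Fix a target $i\in H$. We give the adversary all random choices of the honest recipients except $y_i$, together with the error $E$ of (S2). It can then simulate every other honest recipient. By (S2), $y_i$ is still uniform given its view.

The adversary now knows $M$, and it knows $Y$ up to the term $r_iy_i^T$. If $M$ is singular, Alice reveals nothing further, and only the first of the two cases below arises. Otherwise
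\begin{equation}
y(U)=y^\circ(U)+\lambda(U)\,y_i,\label{split}
\end{equation}
where the linear map $y^\circ$ and the linear form $\lambda(U)=(M^{-1}r_i)\cdot U$ are known to the adversary. We do not assume that $y(u_i)=y_i$, since step 2 may have been disturbed.

In step 4, Alice reveals $\tau(U)=c\cdot y^\circ(U)+\lambda(U)w_0$, where $w_0=c\cdot y_i$. We give $w_0$ to the adversary, which also tells it the target's answer in step 4. The last entry of $c$ is 1, so $w_0$ contains the uniform term $e_i$, which is never used again. Hence $w_0$ is independent of $x_i$ and of all the $z_{ij}$.

Next suppose that Alice signs $m$ with index $j$. For vectors $A$, $B$ and a scalar $\lambda$, expand
\begin{equation}
f_m(A+\lambda B)=f_m(A)+\sum_{v=1}^d\lambda^vf_{m,v}(A,B).
\end{equation}
Here $f_{m,v}$ is homogeneous of degree $d-v$ in $A$ and of degree $v$ in $B$, and $f_{m,d}(A,B)=f_m(B)$. Define a vector $\gamma_j(x)$ of $p$ polynomials in $x$ by
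\begin{equation}
\gamma_j(x)\cdot\mu(U)=\sum_{v=1}^d\lambda(U)^{v-1}f_{m,v}(x^\circ(U),x).\label{gamma}
\end{equation}
This is possible because the right-hand side is homogeneous of degree $d-1$ in $U$. The adversary knows the coefficients of $\gamma_j$. Inserting Eq.~\eqref{split} into Eq.~\eqref{sign} gives
\begin{equation}
\begin{split}
\sigma(U)&=f_m(x^\circ(U))+\left[z_j^\circ(U)+\lambda(U)w_j\right]\cdot\mu(U),\\
w_j&=z_{ij}+\gamma_j(x_i).
\end{split}
\end{equation}
The signature is thus determined by $w_j$ and known quantities. We give $w_j$ to the adversary.

Consider a triple $(j,m',\sigma')$ presented to the target. We express his test as the vanishing of a polynomial of degree at most $d$ in his remaining secrets, with coefficients known to the adversary. There are two cases.

If Alice has not yet used the index $j$, the polynomial is
\begin{equation}
\sigma'(u_i)-f_{m'}(x)-z\cdot\mu(u_i),
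\end{equation}
evaluated at $(x,z)=(x_i,z_{ij})$. It is nonzero. For $d=1$ this is because $\mu=1$, and for $d\ge2$ it is because $f_{m'}$ has a coefficient equal to 1.

If Alice has signed $m$ with the index $j$, the polynomial is
\begin{equation}
\sigma'(u_i)-f_{m'}(x)-\left[w_j-\gamma_j(x)\right]\cdot\mu(u_i),
\end{equation}
evaluated at $x=x_i$. By Eq.~\eqref{gamma}, its part of degree $d$ is
\begin{equation}
\lambda(u_i)^{d-1}f_m(x)-f_{m'}(x).
\end{equation}
For $d=1$, this is the zero polynomial only if $m'=m$. For $d\ge2$, it can be zero only if $\lambda(u_i)^{d-1}=1$, as we see by comparing the fixed coefficients, and then again $m'=m$. Every attempted forgery therefore gives a nonzero polynomial.

In the idealized protocol, the target accepts a new triple if and only if its polynomial is the zero polynomial. He then never accepts a forgery, and his verdicts can be computed from what the adversary already knows. The only further information that the adversary receives is the sequence of vectors $w_j$, each masked by a fresh uniform $z_{ij}$. By induction on the number of signatures, $x_i$ and the unused $z_{ij}$ remain jointly uniform given the adversary's view. By the Schwartz--Zippel lemma, each real verdict differs from the idealized one with probability at most $d/q$. Summing over $Q$ tests and at most $N$ targets gives
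\begin{equation}
p_{forg}\le\frac{NQd}{q}.\label{pforg}
\end{equation}

{\it Robustness}: Suppose that everyone is honest. Let $\mathsf U$ and $\mathsf Y$ have rows $u_i^T$ and $y_i^T$, so that $M=\mathsf R\mathsf U$ and $Y=\mathsf R\mathsf Y$. A uniform $N\times N$ matrix is singular with probability at most $\sum_{v=1}^Nq^{-v}<1/(q-1)$. If $\mathsf R$ and $\mathsf U$ are both invertible, then $\mathsf UM^{-1}Y=\mathsf Y$. This says that $y(u_i)=y_i$ for every $i$, so step 4 succeeds. Hence
\begin{equation}
p_{abort}\le\frac{2}{q-1}\le\frac4q.\label{pabort}
\end{equation}

Now suppose only that Alice and recipient $i$ are honest. If $y(u_i)=y_i$, then Eq.~\eqref{sign} implies Eq.~\eqref{verify}, and he accepts all her signatures. Otherwise, the vector $\Delta=y(u_i)-y_i$ is nonzero and is fixed before $c$ is chosen. He answers positively in step 4 only if $c\cdot\Delta=0$. This is impossible if only the last entry of $\Delta$ is nonzero, and has probability $1/q$ otherwise. The probability that Alice does not abort and is later rejected by some honest recipient is therefore
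\begin{equation}
p_{rej}\le\frac Nq.\label{prej}
\end{equation}

Since $N\ge2$, each of the bounds \eqref{prep}, \eqref{pforg}, \eqref{pabort} and \eqref{prej} is at most $N(Qd+1)/q$. This is the first term of Eq.~\eqref{main}.

\section{Key distribution details}

{\it Quantum keys}: We assume that the QKD keys are in place before step 1. A key is $\varepsilon_{\rm key}$-secure if the real QKD protocol can be distinguished, with advantage at most $\varepsilon_{\rm key}$, from one that either aborts or gives both parties the same uniform key, independent of the adversary~\cite{PR}. Replacing a real key by an ideal one therefore changes the probability of any later event by at most $\varepsilon_{\rm key}$. There are at most $N(N+1)/2$ links between honest participants, which gives the second term of Eq.~\eqref{main}.

{\it Summation for any coalition}: This is step 2 as stated in the main text. For (S1), give the adversary all pads except those shared by two honest recipients. After it subtracts the pads that it knows, the message from $i\in H$ is
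\begin{equation}
C_i+B_i,\qquad B_i=\sum_{i'\in H\setminus\{i\}}P_{ii'}.
\end{equation}
The linear map from these pads to $(B_i)_{i\in H}$ has as its image all families with $\sum_{i\in H}B_i=0$. Indeed, every pad occurs twice in this sum, and any such family is obtained using only the pads shared with one fixed member of $H$. The $B_i$ are therefore uniform subject to this constraint. The messages are then uniform subject to having the sum $\sum_{i\in H}C_i$, which proves (S1).

For (S2), the message from $i\in H$ is masked by $P_{0i}$, which the adversary does not know. Its view is therefore independent of the honest inputs. All pads shared by two honest participants cancel in Alice's sum. The remainder $E$ is the sum of the dishonest recipients' messages and of the pads shared between an honest and a dishonest participant. This is a function of the adversary's view, which proves (S2).

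{\it Summation with at least $h$ honest recipients}: This version uses packed secret sharing~\cite{FY}. Fix distinct points $\xi_1,\dots,\xi_N\in\F$. Split each $C_i$ into $\lceil W/h\rceil$ blocks of $h$ entries, and treat each block independently as follows.

Recipient $i$ forms a polynomial $\phi_i$ of degree less than $N$. Its $h$ highest coefficients are his block, and its $N-h$ lowest coefficients are uniformly random. He sends $\phi_i(\xi_{i'})$ to each other recipient $i'$. Each recipient $i'$ then sends $\sum_i\phi_i(\xi_{i'})$ to Alice. All these messages are encrypted with one-time pads. Alice interpolates a polynomial of degree less than $N$ and reads off its $h$ highest coefficients. Each block uses two field elements of key between each pair of recipients, and one on each of Alice's links. Hence $K\le2b\lceil W/h\rceil$.

Ciphertexts on links between honest participants are uniform and can be ignored. Let $T$ be a set of $N-h$ recipients that contains all the dishonest ones. Give the adversary the values $\phi_i(\xi_{i'})$ for all $i\in H$ and $i'\in T$. A Vandermonde matrix of order $N-h$ is invertible, so these values are uniform and independent of the honest inputs. Put $\Phi=\sum_{i\in H}\phi_i$.

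For (S1), an honest recipient $i'$ sends Alice $\Phi(\xi_{i'})$ plus terms supplied by the adversary. The polynomial $\Phi$ is determined by its values on $T$ and by its $h$ highest coefficients, which form a block of $\sum_{i\in H}C_i$. All messages can therefore be simulated from that sum.

For (S2), the adversary sees only the values on $T$. From each recipient $i'$, Alice receives $\Phi(\xi_{i'})$ plus an error known to the adversary. For honest $i'$, the error is the sum of the values that the dishonest recipients sent him. For dishonest $i'$, it is known because $\Phi(\xi_{i'})$ is known. Interpolation is linear, so Alice obtains $\sum_{i\in H}C_i+E$, with $E$ a function of the adversary's view. If everyone is honest, she obtains $\sum_iC_i$.

\section{Signature lengths}

{\it Lower bound}: Bounds of this type are known for multireceiver authentication with classical keys~\cite{SW}. The following argument also covers quantum keys.

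Consider any scheme in which an honest distribution stage leaves recipient $i$ with a finite-dimensional quantum system $A_i$. Fix a message $m$. Alice's signature is a classical string $\Sigma$ of $\ell$ bits, and recipient $i$ verifies it by a measurement on $A_i$ that depends on $m$ and $\Sigma$. Assume that each recipient accepts with probability at least $1-\delta$. Assume also that no set of at most $t\le N-1$ recipients, having seen no signature, can make another recipient accept $m$ with probability greater than $\varepsilon$.

Let $\rho$ be the state of $\Sigma A_1\cdots A_{t+1}$. Since $\Sigma$ is classical, the chain rule for mutual information gives
\begin{equation}
\ell\ge I(\Sigma:A_1\cdots A_{t+1})=\sum_{i=1}^{t+1}I(\Sigma:A_i|A_{<i}),\label{chain}
\end{equation}
where $A_{<i}=A_1\cdots A_{i-1}$. We use the following theorem~\cite{BHOS,SBT}. For every finite-dimensional state $\rho_{ABC}$, there is a quantum channel $\mathcal R$ from $B$ to $BC$ such that
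\begin{equation}
I(A:C|B)\ge D_{\rm meas}\left(\rho_{ABC}\,\|\,\mathcal R(\rho_{AB})\right).
\end{equation}
Here $D_{\rm meas}$ is the supremum, over all measurements, of the relative entropy between the two outcome distributions.

Apply this with $A=A_i$, $B=A_{<i}$ and $C=\Sigma$. Choose the measurement that reads $\Sigma$ and then performs recipient $i$'s verification. On $\rho$, it accepts with probability $P\ge1-\delta$. The second state is one that recipients $1,\dots,i-1$ can prepare without seeing a signature, by applying $\mathcal R$ to their own systems. On that state the measurement accepts with probability $P'\le\varepsilon$. Since the binary entropy is at most 1,
\begin{equation}
\begin{split}
I(\Sigma:A_i|A_{<i})&\ge P\log_2\frac{P}{P'}+(1-P)\log_2\frac{1-P}{1-P'}\\
&\ge(1-\delta)\log_2(1/\varepsilon)-1 .
\end{split}
\end{equation}
Inserting this into Eq.~\eqref{chain} proves Eq.~\eqref{lower}.

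{\it Long messages}: The encoding holds $n\le bs$ bits for $d=1$, and
\begin{equation}
n\le b\left[\binom{s+d-1}{d}-1\right]
\end{equation}
bits for $d\ge2$. The key $x_i$ is shared by all $J$ signatures. With $d=1$, the key per signature is therefore $O(bN)$ once $J\ge N+n/b$.

For a single long message, a higher degree is better. Since $\binom{s+d-1}{d}\ge(s/d)^d$, it is enough to take $s=\lceil d(n+1)^{1/d}\rceil$, and $p\le N^{d-1}$. Alternatively, for $n\ge4$ take $d=\lceil\log_2n\rceil$ and $s=d+1$, which suffices because $\binom{2d}{d}>2^d$. Then $p\le d^{N-1}$, so for fixed $N$ both the key and the signature grow only polylogarithmically with $n$.

{\it Numerical examples}: The rows of Table~\ref{table} use the following parameters. In each case $N(Qd+1)/2^b\le\varepsilon$.

The first row has $b=16$ and $d=s=p=1$. Then $W=10$, and the signature has two coefficients.

The second row has $b=45$, $d=3$ and $s=51$, which encodes $45\times23425>10^6$ bits. Then $p=55$ and $W=1170$, and the signature has 220 coefficients.

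The third row has $b=60$, $d=1$ and $s=16667$. Then $W=11676800$ and $K=2bW/10\approx1.4\times10^8$ bits for all $10^5$ signatures together. The signature has 100 coefficients.

The example of Ref.~\cite{Croal} has sequences of $L=94000$ states, for amplitude 0.48 and transmission 0.6. Its signature lists $L$ phases of two bits each. For each of the two possible messages, each recipient secretly forwards on average $L/2$ results of two bits. This makes $4L=376000$ secret bits, not counting positions. In addition, Alice sends $2L$ pulses to each recipient. On a QKD link that yields $R$ secret bits per pulse, the first row of Table~\ref{table} uses $160/R$ pulses, which is fewer than $2L$ whenever $R\ge10^{-3}$. This figure is a share of a longer QKD block, since finite-size effects prevent such a short key from being generated efficiently on its own.

In Ref.~\cite{Kiktenko}, a signature consists of $N^2\nu$ tags of $\beta\ge2$ bits, where $\nu$ is a security parameter. Each of Alice's links carries $N\nu$ hash keys of $3\beta+2\kappa$ bits, where $n\le(2^\kappa+1)(\beta+\kappa)$. For $n=10^6$, each hash key therefore has at least 38 bits. With $l$ transfers, the bound on non-transferability is
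\begin{equation}
2N^2(N-1)\exp\left(-\frac{\nu s_0^2}{2l^2}\right),\qquad s_0<1 .
\end{equation}
For $N=10$ and $l=7$, this is at most $10^{-10}$ only if $\nu>2990$. The signature then has more than $5.98\times10^5$ bits, and each of Alice's links uses more than $1.13\times10^6$ bits. These are the figures compared with the second row of Table~\ref{table}.

\end{document}
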